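\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EB}{\mathrm{E}_{B}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[Stationary stochastic Burgers evolutions]{A short construction of stationary stochastic Burgers evolutions on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dunlap's theorem that the Burgers equation on $\R^d$, $d<4$, has spacetime-stationary solutions when it is driven by a spatially smooth, white-in-time gradient force. The proof applies in every dimension. It takes place at the level of the linear stochastic heat equation, whose solution, divided by its value at the origin, is tight by three applications of Jensen's inequality.
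\end{abstract}

\maketitle

\section{Introduction}

This note concerns the stochastic Burgers equation
\begin{equation}\label{eq:burgers}
\dif u=\tfrac12[\Delta u-\nabla(|u|^2)]\,\dif t+\dif(\nabla V)
\end{equation}
for a vector field $u$ on $\R\times\R^d$. Here $\dif W$ is a spacetime white noise, and $V=\rho*W$ is the spatial convolution of $W$ with a kernel $\rho\in\mathcal{C}^\infty(\R^d)\cap L^2(\R^d)$. As in \cite{Dun20}, the Wiener process $V$ is assumed to be smooth in space. It follows that all derivatives of $\rho$ lie in $L^2$, because Gaussian difference quotients that converge almost surely also converge in mean square. We assume nothing further about the sign, size or decay of $\rho$.

By a \emph{strong solution} (compare \cite{DPZ14}) we mean a field $u$, adapted to a filtration for which $W$ is a cylindrical Wiener process, such that almost surely $u$ and all its spatial derivatives are continuous in $(t,x)$ and
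\begin{equation}\label{eq:strong}
u(t,x)-u(s,x)=\frac12\int_s^t[\Delta u-\nabla(|u|^2)](r,x)\,\dif r+\nabla V(t,x)-\nabla V(s,x)
\end{equation}
for all $s\le t$ and all $x$. We give a new proof of the following result, which for $d<4$ is the main theorem of Dunlap \cite{Dun20}.

\begin{thm}\label{thm:main}
For every $d\ge1$, equation \eqref{eq:burgers} has a strong solution $u$ of gradient type such that the law of $(u,\dif W)$ is invariant under all translations of $\R\times\R^d$.
\end{thm}

The solutions in \cite{Dun20} are $O(|x|^\omega)$ for each $\omega>2d/(d+4)$. That construction needs $\omega<1$ in order to solve \eqref{eq:burgers}, whence the condition $d<4$. Our proof of Theorem~\ref{thm:main} uses no growth bound on $u$. We derive one afterwards, to show that our solutions belong to the same class.

\begin{prop}\label{prop:growth}
Let $u$ be the solution constructed below. If $\omega>d/(d+2)$ and $I$ is a bounded interval, then $(1+|x|)^{-\omega}|u(t,x)|$ is almost surely bounded on $I\times\R^d$.
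\end{prop}

Both results rest on the Cole--Hopf transform: if $\phi>0$ solves the stochastic heat equation
\begin{equation}\label{eq:she}
\dif\phi=\tfrac12\Delta\phi\,\dif t-\phi\,\dif V,
\end{equation}
then $u=-\nabla\log\phi$ solves \eqref{eq:burgers}. Sinai \cite{Sin91} used this to construct stationary solutions with periodic forcing, and Kifer \cite{Kif97} did so for weak noise in $d\ge3$. In general \eqref{eq:she} is not expected to have positive stationary solutions. However, $u$ depends only on the ratios $\phi(t,x)/\phi(t,0)$, so it is enough to make these stationary in time.

On the line, stationary solutions for various forcings were constructed in \cite{BCK14,BL19,DGR21}. The idea of extracting time-uniform bounds for \eqref{eq:burgers} from $\E\log\phi$ is due to Dunlap, Graham and Ryzhik \cite{DGR21}, who used it to bound $\E|u|^2$. In \cite{Dun20} that bound is turned into compactness by nonlinear arguments. These are a periodic approximation, a weighted form of the Kruzhkov maximum principle used in \cite{Bor16}, an interpolation inequality for semiconcave functions, and an iteration of Riccati estimates. We need none of these, nor the well-posedness theory of \eqref{eq:burgers} in weighted spaces.

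A recent preprint of Li \cite{Li26} on the continuous-time Burgers equation proves existence, uniqueness and a one-force--one-solution principle in $d=1$, and states that its existence result extends to all dimensions. We therefore claim no priority for removing the condition $d<4$. Only parts of the introduction of \cite{Li26} were available to us, so we cannot compare the two arguments or rule out an overlap.

Several of our ingredients come from the study of directed polymers. Stationary cocycles on lattices were built from Ces\`aro limits of ratios of partition functions by Janjigian and Rassoul-Agha \cite{JR20}, following Damron and Hanson \cite{DH14}; see also \cite{GJR23}. For white noise on the line, \eqref{eq:she} is studied modulo constants in \cite{JRS22}, on the space of measures that integrate every Gaussian. Our state space is a smooth analogue of that one. The inequalities of Section~\ref{sec:log} are forms of two classical facts, the martingale property of the partition function \cite{Bol89} and the Jensen argument for superadditivity of its mean logarithm \cite{CSY03}. Our contribution is the observation that these two facts, combined with one unit of linear smoothing, already give tightness in a space on which the dynamics is continuous. Uniqueness of the stationary law and convergence to it are not considered here.

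\subsection*{Strategy and outline}

Let $\phi_t$ solve \eqref{eq:she} with $\phi_0\equiv1$, and let $G_s$ be the heat kernel. We measure $\phi_t$ in norms $\|\cdot\|_n$ that control $n$ derivatives and allow growth like $\e^{|x|^2/n}$. The only long-time estimate in the proof is the following chain, valid for $t\ge1$:
\begin{equation}\label{eq:chain}
\E\log\|\phi_t\|_n
\le C_n+\E\log(G_{n+2}*\phi_{t-1})(0)
\le C_n'+\E\log\phi_{t+n+1}(0)
\le C_n'+\E\log\phi_t(0).
\end{equation}
The first step is smoothing. The second says that mass far from the origin will be seen at the origin at a later time. The third says that $\E\log\phi_t(0)$ cannot increase. Together they bound $\E\log\|\phi_t/\phi_t(0)\|_n$ uniformly in $t$, which gives tightness.

Section~\ref{sec:linear} sets up the Feynman--Kac formula and proves the smoothing estimate. Section~\ref{sec:log} justifies the other two steps of \eqref{eq:chain}. In Section~\ref{sec:tight} we deduce tightness and obtain Theorem~\ref{thm:main} by the Krylov--Bogoliubov argument. Section~\ref{sec:growth}, which is not needed for the theorem, proves Proposition~\ref{prop:growth}.

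\subsection*{Notation}

We write $G_t(x)=(2\pi t)^{-d/2}\e^{-|x|^2/(2t)}$, $\jb{x}=(1+|x|^2)^{1/2}$ and $\sigma^2=\|\rho\|_{L^2}^2$, and we take $V(0,\cdot)=0$. Derivatives $\partial^\alpha$ are spatial. Constants may depend on $d$ and $\rho$ and may change from line to line.

\section{The linear evolution}\label{sec:linear}

Everything in this section concerns \eqref{eq:she} on bounded time intervals. The arguments are standard, and we include them because our initial data may grow quickly. For smooth $f:\R^d\to\R$ and integers $n\ge1$, put
\[
\|f\|_n=\max_{|\alpha|\le n}\,\sup_{x\in\R^d}\e^{-|x|^2/n}|\partial^\alpha f(x)|.
\]
Let $\X$ be the Fr\'echet space on which all these norms are finite, and let $\X_+$ be the set of nonnegative $f\in\X$ that are not identically zero.

\begin{lem}\label{lem:space}
The space $\X$ is separable, and $\{f:\|f\|_n\le a_n\text{ for all }n\}$ is compact for any finite numbers $a_n$. Moreover, every smooth $f$ satisfies
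\begin{equation}\label{eq:sobolev}
\|f\|_n\le C_n\sum_{|\alpha|\le n+d}\int G_n(x)|\partial^\alpha f(x)|\,\dif x.
\end{equation}
\end{lem}

\begin{proof}
The region $|x|\ge r$ contributes at most $\e^{-r^2/(2n)}\|f\|_{2n}$ to $\|f\|_n$. Hence $\mathcal{C}_{\mathrm c}^\infty$ is dense, which gives separability, and compactness follows from the Arzel\`a--Ascoli theorem. For \eqref{eq:sobolev}, apply the embedding $W^{d,1}(\R^d)\subset L^\infty(\R^d)$ to $\e^{-|x|^2/n}\partial^\alpha f$, noting that each derivative of $\e^{-|x|^2/n}$ is bounded by a multiple of $G_n$.
\end{proof}

For a continuous path $\gamma$ in $\R^d$, define
\[
V_t[\gamma]=\int_0^t\!\!\int\rho(\gamma_s-z)\,W(\dif s,\dif z),\qquad
\cE_t[\gamma]=\exp\bigl(-V_t[\gamma]-\tfrac12\sigma^2t\bigr).
\]
Whatever $\gamma$ is, the centered Gaussian field $(t,x)\mapsto V_t[x+\gamma]$ has the same covariance as $V$, and so the same law. In particular $V_t[\gamma]$ has variance $\sigma^2t$.

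Let $B$ be a standard Brownian motion in $\R^d$, independent of $W$, and let $\EB$ denote the average over $B$ alone. Put $F(t,x)=\cE_t[x-B]$. Given $B$, this field has the law of $\e^{-V(t,x)-\sigma^2t/2}$. It is therefore independent of $B$, and we may take a version whose spatial derivatives are all continuous in $(t,x)$. For $f\in\X$ we define $\Phi_tf$ by the Feynman--Kac formula (see \cite{BC95,Kun90})
\begin{equation}\label{eq:FK}
\Phi_tf(x)=\EB\,\theta(t,x),\qquad \theta(t,x)=f(x+B_t)F(t,x+B_t).
\end{equation}
Translating $f$ and $W$ in space translates $\Phi_tf$. For $0\le s\le t$, let $\Phi_{s,t}$ be the operator $\Phi_{t-s}$ built from the noise shifted in time by $s$. It depends only on the noise in $[s,t]$.

\begin{prop}\label{prop:flow}
The operators $\Phi_t$ have the following properties.
\begin{enumerate}
\item Almost surely, $(t,f)\mapsto\Phi_tf$ is continuous from $[0,\infty)\times\X$ to $\X$, and $\Phi_tf>0$ everywhere whenever $t>0$ and $f\in\X_+$.
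\item For each $s\ge0$, almost surely $\Phi_t=\Phi_{s,t}\Phi_s$ for all $t\ge s$.
\item If $f\in\X$ is everywhere positive, then $u(t,\cdot)=-\nabla\log\Phi_tf$ is a strong solution of \eqref{eq:burgers} for $t\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix integers $n,T\ge1$. Each $\partial^\alpha\e^{-V}$ is $\e^{-V}$ times a polynomial in derivatives of $V$. At a fixed $x$, both $V$ and its derivatives are multiples of Brownian motions. So $\sup_{t\le T}|\partial^\alpha F(t,x)|$ has a finite second moment, independent of $x$. By \eqref{eq:sobolev}, $\sup_{t\le T}\|F(t,\cdot)\|_m$ has a finite second moment for every $m$. For $m\ge4n$, the Leibniz rule and the inequality $|x+B_t|^2\le2|x|^2+2|B_t|^2$ give
\begin{equation}\label{eq:dominate}
\sup_{t\le T}\|\theta(t,\cdot)\|_n\le K\|f\|_m,\qquad K=2^n\sup_{t\le T}\e^{4|B_t|^2/m}\|F(t,\cdot)\|_m.
\end{equation}
If $m=m(n,T)$ is large, then $\E\,\EB K^2<\infty$. Thus almost surely $\EB K<\infty$ for all $n$ and $T$. On this event we may differentiate under $\EB$, and $\sup_{t\le T}\|\Phi_tf\|_n\le(\EB K)\|f\|_m$ for all $f$. By dominated convergence $t\mapsto\Phi_tf$ is continuous pointwise in $x$, and hence in $\X$ by the compactness in Lemma~\ref{lem:space}. Joint continuity follows by linearity. Positivity holds because $F>0$ and $B_t$ has a positive density.

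(2) Let $\tilde B=B_{s+\cdot}-B_s$, and build $\tilde F$ from $\tilde B$ and the shifted noise. Splitting the stochastic integral at time $s$ gives $F(t,x)=F(s,x)\tilde F(t-s,x-B_s)$, and so
\[
\theta(t,x)=\theta(s,x+\tilde B_{t-s})\,\tilde F(t-s,x+\tilde B_{t-s}).
\]
Now average first over $B|_{[0,s]}$ and then over $\tilde B$.

(3) The field $H=fF$ is a spatially smooth martingale with $\dif H(t,x)=-H(t,x)\,\dif V_t[x-B]$. It is driven by $W$, so $\nabla H$ has no covariation with $B$. The It\^o--Wentzell formula \cite[Theorem~3.3.1]{Kun90} for $\theta(t,x)=H(t,x+B_t)$ therefore reads
\[
\dif\theta=\tfrac12\Delta\theta\,\dif t+\nabla\theta\cdot\dif B-\theta\,\dif V.
\]
The integrands are square integrable by \eqref{eq:dominate}, so $\EB$ annihilates the $\dif B$ integral and commutes with the other two. Thus $\Phi_tf$ solves \eqref{eq:she} at each $x$. By It\^o's formula, $h(t,\cdot)=-\log\Phi_tf$ satisfies
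\[
h(t,x)=h(0,x)+\frac12\int_0^t[\Delta h-|\nabla h|^2+\sigma^2](r,x)\,\dif r+V(t,x).
\]
By continuity, this holds almost surely for all $(t,x)$ at once. Taking the gradient gives \eqref{eq:strong}.
\end{proof}

The bound \eqref{eq:dominate} loses derivatives. After one unit of time, however, a single Gaussian average of $f$ controls $\|\Phi_tf\|_n$.

\begin{prop}\label{prop:smooth}
For deterministic $f\in\X_+$, $t\in[1,2]$ and $p\in[1,\infty)$, we have
\begin{equation}\label{eq:deriv}
\|\partial^\alpha\Phi_tf(x)\|_{L^p(\PP)}\le C_{\alpha,p}\int\jb{x-y}^{|\alpha|}G_t(x-y)f(y)\,\dif y.
\end{equation}
Consequently, for each $n$,
\begin{equation}\label{eq:smooth}
\E\|\Phi_1f\|_n\le C_n\,(G_{n+2}*f)(0).
\end{equation}
\end{prop}

\begin{proof}
The bridge $b_s=\frac stB_t-B_s$, $0\le s\le t$, is independent of $B_t$. Conditioning on $x+B_t=y$ in \eqref{eq:FK} gives
\begin{equation}\label{eq:bridge}
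\Phi_tf(x)=\int G_t(x-y)\,\EB\cE_t[\gamma]\,f(y)\,\dif y,\qquad \gamma_s=y+\tfrac st(x-y)+b_s.
\end{equation}
For fixed $y$ and $b$, the map $x\mapsto V_t[\gamma]$ is smooth in mean square, and $\partial_x^\beta V_t[\gamma]$ is a centered Gaussian of variance at most $t\|\partial^\beta\rho\|_{L^2}^2$. By H\"older's inequality, $x\mapsto\cE_t[\gamma]$ is then a smooth map into $L^p(\PP)$, with each derivative bounded uniformly in $x$, $y$, $b$ and $t\in[1,2]$. Also $|\partial^\beta G_t(x)|\le C_\beta\jb{x}^{|\beta|}G_t(x)$ for $t\in[1,2]$. So we may differentiate \eqref{eq:bridge} under the integral in $L^p(\PP)$, which yields \eqref{eq:deriv}. The $L^p(\PP)$ derivatives agree almost surely with the classical ones, since both are limits in probability of difference quotients.

For $t=p=1$, the right side of \eqref{eq:deriv} is at most $C_\alpha(G_2*f)(x)$. Inserting this in \eqref{eq:sobolev} and using $G_n*G_2=G_{n+2}$ gives \eqref{eq:smooth}.
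\end{proof}

\section{Logarithmic moment bound}\label{sec:log}

We must now compare the Gaussian average in \eqref{eq:smooth} with the value of the solution at a point, uniformly in time. We first compare $\Phi_t$ with the heat semigroup.

\begin{lem}\label{lem:ratio}
For deterministic $f\in\X_+$, $t>0$ and $x\in\R^d$, the ratio $R=\Phi_tf(x)/(G_t*f)(x)$ satisfies
\[
\E R=1,\qquad \E\log R\ge-\tfrac12\sigma^2t,\qquad \E R^{-p}\le\e^{p(p+1)\sigma^2t/2}\quad(p>0).
\]
\end{lem}

\begin{proof}
By \eqref{eq:FK}, $R$ is the average of $\cE_t[\gamma]$ over a deterministic probability measure on paths. For a single $\cE_t[\gamma]$, all three statements hold with equality. Apply Jensen's inequality to the average, and then Fubini's theorem.
\end{proof}

From now on let $\phi_t=\Phi_t1$ and $\lambda(t)=\E\log\phi_t(0)$. The field $\phi_t$ is stationary in space. By Lemma~\ref{lem:ratio}, it has mean $1$ and $\log\phi_t(0)$ is integrable.

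\begin{prop}\label{prop:log}
The function $\lambda$ is nonincreasing, and for all $t\ge0$ and $s>0$,
\begin{equation}\label{eq:log}
\lambda(t)\le\E\log(G_s*\phi_t)(0)\le\lambda(t+s)+\tfrac12\sigma^2s.
\end{equation}
\end{prop}

\begin{proof}
Write $\phi_{t+s}=\Phi_{t,t+s}\phi_t$, where the operator and the function are independent. We condition on each of them in turn.

Since $\E\phi_t\equiv1$, Tonelli's theorem in \eqref{eq:FK} shows that the conditional mean of $\phi_{t+s}(0)$ given the noise after time $t$ is $(\Phi_{t,t+s}1)(0)$. This has the law of $\phi_s(0)$. Jensen's inequality gives $\lambda(t+s)\le\lambda(s)\le0=\lambda(0)$, so $\lambda$ is nonincreasing.

Given instead the noise before time $t$, Lemma~\ref{lem:ratio} with $f=\phi_t$ shows that the conditional mean of $\log\phi_{t+s}(0)$ is at least $\log(G_s*\phi_t)(0)-\frac12\sigma^2s$. This gives the upper bound in \eqref{eq:log}. The lower bound follows from $\log(G_s*\phi_t)\ge G_s*\log\phi_t$ and stationarity in space.
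\end{proof}

\section{Proof of tightness}\label{sec:tight}

Our state space is $\cP=\{f\in\X:f\ge0,\ f(0)=1\}$. It is closed in $\X$, and hence Polish. When $f(0)>0$ we write $[f]=f/f(0)$.

\begin{prop}\label{prop:tight}
The laws of $[\phi_t]$, $t\ge1$, are tight on $\cP$.
\end{prop}

\begin{proof}
Condition on the noise before time $t-1$, and apply Jensen's inequality and \eqref{eq:smooth} to $\phi_t=\Phi_{t-1,t}\phi_{t-1}$. Together with Proposition~\ref{prop:log}, this gives
\[
\E\log\|\phi_t\|_n\le\log C_n+\E\log(G_{n+2}*\phi_{t-1})(0)\le c_n+\lambda(t+n+1)\le c_n+\lambda(t),
\]
with $c_n\in(0,\infty)$ independent of $t$. In other words, $\E\log\|[\phi_t]\|_n\le c_n$. This logarithm is nonnegative, since $\|f\|_n\ge f(0)=1$ on $\cP$. By Markov's inequality and a union bound, with probability at least $1-\delta$ we have $\log\|[\phi_t]\|_n\le2^nc_n/\delta$ for all $n\ge1$. These inequalities define a compact subset of $\cP$ by Lemma~\ref{lem:space}.
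\end{proof}

It remains to take a limit of time averages.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded measurable $g$ on $\cP$, put $P_tg(f)=\E g([\Phi_tf])$. By linearity and Proposition~\ref{prop:flow}(2), $(P_t)$ is a Markov semigroup. By Proposition~\ref{prop:flow}(1) and bounded convergence, $P_tg$ is continuous whenever $g$ is. Proposition~\ref{prop:tight} and Prokhorov's theorem show that the measures
\[
\mu_T=\frac1T\int_1^{T+1}\Law([\phi_s])\,\dif s
\]
converge weakly, along some sequence $T\to\infty$, to a probability measure $\mu$ on $\cP$. Since $|\int(P_tg-g)\,\dif\mu_T|\le2t\sup|g|/T$, the measure $\mu$ is invariant for $(P_t)$. In particular $\mu=\mu P_1$ is carried by everywhere positive functions.

For $y\in\R^d$, let $\tau_yf=f(\cdot+y)/f(y)$. This map preserves each $\mu_T$, because $\phi_s$ is stationary in space. It is continuous on the open set $\{f\in\cP:f(y)>0\}$, which has full $\mu$-measure. Hence it preserves $\mu$ as well.

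Now let $f$ have law $\mu$ and be independent of $W$, and set
\[
u(t,\cdot)=-\nabla\log\Phi_tf,\qquad t\ge0.
\]
By Proposition~\ref{prop:flow}(3), applied conditionally on $f$, this is a strong solution of \eqref{eq:burgers}. Fix $s\ge0$ and $y\in\R^d$. The translate $u(s+\cdot,y+\cdot)$ is given by the same formula, with $f$ replaced by $\tau_y[\Phi_sf]$ and the noise translated by $(s,y)$. The new initial datum has law $\mu$ and is independent of the noise after time $s$. So the law of $(u,\dif W)$ on $[0,\infty)\times\R^d$ is invariant under this translation. Its copies on $[-k,\infty)\times\R^d$, $k\ge1$, are therefore consistent, and Kolmogorov's extension theorem gives the required solution on $\R\times\R^d$.
\end{proof}

\section{Growth at infinity}\label{sec:growth}

We finish with Proposition~\ref{prop:growth}. As in \cite[Section~5]{Dun20}, the point is that a large value at one place forces large values on a large ball. Here this comes from an elementary comparison of Gaussian weights. For $f\in\cP$, put
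\[
N_s(x)=\int\e^{-|x-y|^2/(2s)}f(y)\,\dif y=(2\pi s)^{d/2}(G_s*f)(x),
\]
which is increasing in $s$.

\begin{lem}\label{lem:spread}
Let $\kappa\in(d/(d+2),1)$. For $\mu$-almost every $f$ there is an $A<\infty$ such that $\log(N_4(x)/N_1(x))\le A\jb{x}^{2\kappa}$ for all $x$.
\end{lem}

\begin{proof}
Let $D=\log(N_8/N_{1/2})$. When $f=[\phi_t]$, Proposition~\ref{prop:log} gives $\E D(0)\le4\sigma^2+2d\log2$. Since $D(0)$ is a nonnegative continuous function of $f\in\cP$, the same bound holds under $\mu$. By $\tau_x$-invariance it holds for every $D(x)$. As $(d+2)\kappa>d$, it follows that
\[
J=\int\jb{x}^{-(d+2)\kappa}D(x)\,\dif x<\infty\qquad\text{for $\mu$-almost every }f.
\]
If $|x-x'|\le r$, then $|x'-y|^2\le2|x-y|^2+2r^2$, and likewise with $x$ and $x'$ exchanged. Hence $N_4(x)\le\e^{r^2/8}N_8(x')$ and $N_{1/2}(x')\le\e^{r^2}N_1(x)$, so that
\[
\log(N_4(x)/N_1(x))\le2r^2+D(x').
\]
Take $r=\jb{x}^\kappa$ and average over the ball $|x'-x|\le r$, on which $\jb{x'}\le2\jb{x}$. The average of $D$ is at most $CJr^{-d}\jb{x}^{(d+2)\kappa}=CJr^2$.
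\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
By stationarity we may take $I=[1,2]$. Choose $\kappa$ with $d/(d+2)<\kappa<\min\{\omega,1\}$, and condition on a positive initial datum $f$ for which the conclusion of Lemma~\ref{lem:spread} holds. Constants may now depend on $f$, but not on $(t,x)\in I\times\R^d$.

The probability measure $\nu(\dif y)=G_t(x-y)f(y)\,\dif y/(G_t*f)(x)$ satisfies
\[
\int\e^{|x-y|^2/8}\,\nu(\dif y)\le\frac{N_4(x)}{N_1(x)}\le\e^{A\jb{x}^{2\kappa}}.
\]
Thus $\nu\{y:|x-y|^2>8(A\jb{x}^{2\kappa}+a)\}\le\e^{-a}$ for $a\ge0$, and so $\int\jb{x-y}^j\,\nu(\dif y)\le C_j\jb{x}^{j\kappa}$ for every $j\ge0$. By \eqref{eq:deriv}, the negative moments in Lemma~\ref{lem:ratio} and the Cauchy--Schwarz inequality, the ratio $\partial^\beta\Phi_tf(x)/\Phi_tf(x)$ has $L^p(\PP)$ norm at most $C_{\beta,p}\jb{x}^{|\beta|\kappa}$. Each component of $\partial^\alpha u$ is a linear combination of products of such ratios, of total order $|\alpha|+1$. Therefore
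\begin{equation}\label{eq:umoments}
\|\partial^\alpha u(t,x)\|_{L^p(\PP)}\le C_{\alpha,p}\jb{x}^{(|\alpha|+1)\kappa}\qquad\text{for all }\alpha\text{ and }p<\infty.
\end{equation}

To pass from moments to a supremum, let $v=u-\nabla V$. By \eqref{eq:strong}, $v$ is continuously differentiable in $(t,x)$. By \eqref{eq:umoments}, the $L^p(\PP)$ norms of $v$ and $\nabla_{t,x}v$ are $O(\jb{x}^\kappa)$ and $O(\jb{x}^{3\kappa})$ respectively. Choose an integer $k$ with $2k(\omega-\kappa)\ge3$, and put $g=(\jb{x}^{-\omega}|v|)^{2k}$. H\"older's inequality gives
\[
\bigl\||g|+|\nabla_{t,x}g|\bigr\|_{L^{d+2}(\PP)}\le C\jb{x}^{2\kappa-2k(\omega-\kappa)}\le C\jb{x}^{-1}.
\]
So almost surely $g\in W^{1,d+2}((1,2)\times\R^d)$, and $g$ is bounded by Morrey's inequality. Finally, for $p>\max\{d,d/\omega\}$, Morrey's inequality on $\R^d$ gives
\[
\E\sup_{I\times\R^d}\jb{x}^{-p\omega}|\nabla V|^p
\le C\int\jb{x}^{-p\omega}\,\E\sup_{t\in I}\bigl(|\nabla V|^p+|\nabla^2V|^p\bigr)(t,x)\,\dif x<\infty.
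\]
Hence $\jb{x}^{-\omega}u=\jb{x}^{-\omega}(v+\nabla V)$ is almost surely bounded on $I\times\R^d$.
\end{proof}

Since $u$ is continuous and $\omega>d/(d+2)$ is arbitrary, $t\mapsto u(t,\cdot)$ is also continuous in each of these weighted supremum norms. Moreover, \eqref{eq:umoments} shows that the integral in \eqref{eq:strong} converges as a Bochner integral in $L^2(\R^d,\e^{-|x|}\dif x)$. Thus \eqref{eq:strong} also holds in the Hilbert-space form used in \cite{DPZ14}.

\end{document}
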